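# F-theory on Threefolds with Maximal (2,0) Discrete Superconformal Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple fibers over orbifold points of the base describe discretely charged (2,0) sectors in 6-dimensional F-theory. We prove that a genus one fibered Calabi-Yau threefold has at most 12 such fibers, and that their multiplicities add up to at most 24. The threefold need not be a quotient, and its gauge group is arbitrary. Both bounds are attained by smooth, simply connected threefolds, which we build from modular curves. The same construction realizes the multiplicities 2 through 12, 14, 15 and 21.

## 1 Introduction

Superconformal theories in 6 dimensions exist in every rank, but a compact geometry can couple only a limited number of them to gravity [2]. Anderson, Grassi, Gray and Oehlmann [1] found a version of this coupling in which the (2,0) sector carries discrete charge. Their threefolds are free quotients. The base has $A_{n-1}$ points, and the total space is smooth because the fibers over these points have multiplicity $n$. Their examples have $n=2,3$ and at most four multiple fibers, and they asked whether the number of such fibers can be bounded.

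Later quotient constructions [3], building on [4], reached $n=6$, the largest value we know of in the literature. Bounds for a class of quotients were discussed in [5]. For general threefolds, the boundedness theorems [6] give no explicit number. The bound $T\le567$ of Birkar and Lee [7] on tensor multiplets allows up to 567 orbifold points, and the supergravity arguments of [8] would lower this to 193. In this work we find the optimal bound.

A *Calabi-Yau threefold* is here a smooth projective $X$ with trivial canonical bundle and $h^1(\mathcal O_X)=0$. A *genus one fibration* is a surjection $\pi:X\to B$ with connected fibers onto a normal projective surface. As in [1], a *multiple fiber* of multiplicity $n\ge2$ is a fiber supported on a smooth genus one curve $E$ such that the general fiber has class $nE$. An *orbifold point* is a singular point of $B$ with a one-dimensional fiber.

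**Theorem A.** *For any genus one fibration of a Calabi-Yau threefold, the orbifold points have types $A_{n_1-1},\dots,A_{n_r-1}$ with*
$$n_1+\dots+n_r\le 24,\qquad\text{and hence}\qquad r\le12 .$$
*Every multiple fiber of multiplicity $n$ lies over an orbifold point of type $A_{n-1}$.*

**Theorem B.** *There are simply connected genus one fibered Calabi-Yau threefolds whose multiple fibers have exactly the multiplicities*
$$(2^{12}),\quad(3^8),\quad(4^6),\quad(10,10,2,2),\quad(21,3),$$
*where exponents denote repetition. The multiplicities $5,6,7,8,9,11,12,14,15$ also occur on simply connected Calabi-Yau threefolds.*

Read through the dictionary of [1], these results say the following.

- At most twelve discretely charged (2,0) sectors couple to gravity in such a vacuum, and twelve is possible.
- Together they contain at most 24 M5 branes.
- They do not require $\pi_1(X)\neq1$, and their discrete charge can have order 21.

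In Section 2 we reduce Theorem A to a statement about surfaces, which is proved in Section 3. Section 4 contains the examples, and Section 5 lists what remains open. Three technical steps are collected in the appendices.

## 2 Multiple Fibers and Superconformal Points

### 2.1 The Weierstrass data of a genus one fibration

We first recall the canonical bundle formula in the form we need (compare [6, 7]). Let $\Omega$ be the holomorphic three-form. Given a rational two-form $\omega$ on $B$, write $\Omega=\eta\wedge\pi^*\omega$. Present the Jacobian of the generic fiber as $y^2=x^3+f_\omega x+g_\omega$, with $\eta$ corresponding to $dx/y$. Then $f=f_\omega\omega^{-4}$ and $g=g_\omega\omega^{-6}$ do not depend on $\omega$. They are rational sections of $-4K$ and $-6K$ on every birational model of $B$.

For a prime divisor $D$ on such a model, put
$$a_D=\min\left(\tfrac14\operatorname{ord}_Df,\ \tfrac16\operatorname{ord}_Dg\right).$$
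Let $m$ be the multiplicity of the Kodaira fiber over a general point of $D$. On the relatively minimal model there, Kodaira's formula reads
$$\operatorname{div}\Omega=\left(\tfrac{m-1}{m}-\lfloor a_D\rfloor\right)\pi^*D. \tag{2.1}$$
Since $\Omega$ is regular on every smooth model, $a_D<1$. If $D$ is a curve on $B$ itself, the left side vanishes, so $m=1$ and $a_D\geq0$. Thus there are no multiple fibers along curves of $B$. Moreover $f,g$ are regular on $B$, and therefore on its minimal resolution $Y$.

For general constants $\lambda,\mu$ set $\Delta=\frac1{12}\operatorname{div}(\lambda f^3+\mu g^2)$ on $Y$. Then $K_Y+\Delta\equiv0$. The fixed components have coefficient $a_D$ and the moving ones $\frac1{12}$. In particular,
$$\text{each coefficient of }\Delta\text{ lies in }[0,\tfrac12]\cup\{\tfrac23,\tfrac34,\tfrac56\}. \tag{2.2}$$
Holomorphic forms on $Y$ pull back to $X$, so $q(Y)=p_g(Y)=0$. Hence $Y$ is rational if $\Delta\ne0$, and an Enriques surface otherwise.

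### 2.2 The fiber over an orbifold point

**Lemma 1.** *Every orbifold point has type $A_{n-1}$ for some $n$, and $f$ or $g$ is nonzero there. A multiple fiber of multiplicity $n$ lies over an $A_{n-1}$ point.*

*Proof.* Suppose the fiber over $o\in B$ is one-dimensional. The surface $B$ has quotient singularities [13]. So near $o$ it is $U/G$, where $U$ is a ball and $G\subset GL_2$ acts freely away from $0$. Let $\pi':X'\to U$ be the normalized pullback. The map $X'\to X$ is étale outside a curve, hence étale by purity. So $G$ acts freely on $F=\pi'^{-1}(0)$.

The invariant form $\Omega$ gives $R^1\pi'_*\mathcal O\cong R^1\pi'_*\omega_{X'}\cong\omega_U$ [14]. Therefore $H^1(F,\mathcal O_F)\cong\omega_U|_0$, equivariantly. This line surjects onto $H^1(\mathcal O)$ of the seminormalization of $F_{\rm red}$. That curve is thus a tree of rational curves, or has exactly one genus one component, or has exactly one cycle of rational curves.

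Assume $G\neq1$. A tree is impossible, because its automorphisms have positive Lefschetz number. So $G$ acts freely on the genus one component, by translations, or on the cycle, by rotations. In both cases $G$ is abelian and acts trivially on $H^1(F,\mathcal O_F)$. Hence $G$ is a cyclic subgroup of $SL_2$.

In both cases some class $\xi\in H^1(X',\mathbb Z)=H^1(F,\mathbb Z)$ has nonzero image in $H^1(F,\mathcal O_F)$. Its image in $H^0(\omega_U)$ shows that the period $\int\xi\wedge\eta$ of the nearby fibers has a finite nonzero limit at $0$. All nonzero periods tend to infinity when $(f,g)\to(0,0)$. So $f$ or $g$ is nonzero at $o$.

Finally let $G$ be arbitrary, and let the fiber be supported on a smooth genus one curve $E$. Then $X'$ retracts onto the genus one curve $F_{\rm red}$. As $U$ is simply connected and there are no multiple fibers along curves, the fundamental group of a general fiber surjects onto $\pi_1(X')$. The general fiber is therefore homologous to $F_{\rm red}$, which covers $E$ with degree $|G|$. ∎

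An orbifold point thus gives a chain of $n_i-1$ curves of self-intersection $-2$ on $Y$, disjoint from $\Delta$. If $Y$ is an Enriques surface, then $\sum(n_i-1)\le9$ and $\sum n_i\le18$. It remains to treat rational $Y$.

## 3 Bounding the Superconformal Sector

In this section we prove the following statement, which completes Theorem A.

**Proposition 2.** *Let $Y$ be a smooth projective rational surface and $\Delta$ a $\mathbb Q$-divisor satisfying $K_Y+\Delta\equiv0$ and (2.2). Suppose $Y$ contains disjoint $A_{n_i-1}$ chains of $(-2)$-curves, all disjoint from $\Delta$. Then $N=\sum n_i\le24$.*

Like Birkar and Lee [7], we apply a second canonical bundle formula to a ruling of $Y$. The new ingredient is a sharp lower bound for its moduli part.

### 3.1 Reduction to a ruled base

We write $\Delta$ also for its image on any surface dominated by $Y$. Blowing up a point where $\Delta$ has multiplicity $\mu$ creates a curve $E$ with coefficient $\mu-1\ge0$. Call the point *neutral* if $\mu=1$. In that case $\Delta\cdot E=1$, which implies:

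(∗) A blown-up point infinitely near a neutral point is neutral, and lies on the same branches of $\Delta$.

Contract the chains and run the minimal model program. By [15, §3], each birational step contracts a curve to a smooth point. On the resolution, it contracts a $(-1)$-curve that either misses the chains or meets one of them at an end. In the second case the chain is contracted too. Reversing such a step blows up $n_i\ge2$ successive infinitely near points, which we call a *block*. These points are neutral. The surviving chains stay disjoint from $\Delta$.

We now choose a morphism $Y\to Y_0$ to a ruled surface and *mark* certain neutral points. We may assume $Y\neq\mathbb P^2$.

**Case I: the program reaches a conic bundle.** Let $Y_0$ be its minimal resolution, and mark the points of all blocks. By [15, §3], a fiber through singular points is a double fiber containing $2A_1$ or $A_3$. Each double fiber contributes 4 to $N$.

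**Case IIa: it ends at a singular del Pezzo surface of rank one.** Let $d$ be its degree and $r_0$ its number of singular points. The classification [16] gives $d\ne7$, $r_0\le4$ and $8-d\ge2(r_0-1)$. For $d=8$ the resolution is $\mathbb F_2$, and for $d=6$ the singularities are $A_1+A_2$.

For $d\le6$, some $(-2)$-curve $\beta$ is Weyl conjugate to $e_1-e_2$ in the standard basis. So there is a conic class $F$, conjugate to $H-e_1$, with $F\cdot\beta=1$. Reflections in $(-2)$-curves make $F$ nef and turn $\beta$ into a sum of $(-2)$-curves. One of these is a section $\Sigma$ of the ruling $|F|$. Contracting the fiber components that miss $\Sigma$ gives $Y_0=\mathbb F_2$.

Mark these $8-d$ points and all blocks. On the resolved del Pezzo surface every component of $\Delta$ has positive square. The $8-d$ points are therefore neutral and lie on no vertical component of $\Delta$.

**Case IIb: it ends at $\mathbb P^2$ by contracting a block $p_1,\dots,p_n$.** Blow up $p_1,p_2$, with exceptional curves $E_1,E_2$, and contract the line $L$ through them to a point $q$. This gives $Y_0=\mathbb F_2$ with $\Sigma=E_1$. Mark $p_3,\dots,p_n$ and all other blocks. If $n\ge3$ and $L\not\subset\Delta$, also mark $q$. Put $r_0=1$.

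Call a neutral point *vertical* if it lies on a vertical component of $\Delta$, and *horizontal* otherwise. Let $h$ count the horizontal marked points, and $v_t$ the vertical marked points over $t\in\mathbb P^1$. The $(-1)$-curve of a double fiber has coefficient 0 and meets $\Delta$ in degree 1, so that fiber has no vertical points. We set $v_t=4$ for it instead. With $v=\sum v_t$, we have $h\ne1$ and
$$\text{I: }\ N=v+h,\qquad\quad \text{II: }\ N\le v+h+1+r_0,\quad r_0\le\min(4,\,1+\tfrac h2). \tag{3.1}$$

### 3.2 An inequality for the ruling

On a general fiber, $\Delta$ cuts out points $x_1,\dots,x_k$ with coefficients $a_1,\dots,a_k$ adding up to 2. Call $x_i$ *heavy* if $a_i>\frac23$. There are at most two heavy points.

**Lemma 3.** *There are rational $w_{ij}=w_{ji}\ge0$ for $i\ne j$, depending only on $(a_i,a_j)$, with $\sum_jw_{ij}=a_i$ and*
$$\sum_{i<j,\ i,j\in I}w_{ij}\ge\gamma\qquad\text{whenever }\sum_{i\in I}a_i=1 .$$
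*One can take $\gamma=\frac1{12},\frac19,\frac16$ when there are two, one or no heavy points. If $k\ge5$ and all $a_i\le\frac12$, one can take $\gamma>\frac16$.*

The proof is in Appendix A.

By (∗) we can factor $Y\to Y'\to Y_0$, where $Y'\to Y_0$ consists of the non-neutral blow-ups. Let $Y^\flat$ be $Y$ with all horizontal blow-ups undone. The centers of $Y\to Y^\flat$ are points of $Y'$ that miss the exceptional curves of $Y'\to Y_0$, and in Case I also the surviving chains. Each center therefore lies on a single fiber component. Using this, Appendix B proves:

**Lemma 4.** *In each fiber of $Y^\flat$ choose a component, with multiplicity $m_t$ in the fiber and coefficient $1-b_t$ in $\Delta$. Then $\sum_t(1-b_t/m_t)+\gamma h\le2$.*

We now estimate the first term. A vertical marked point $p$ lies on exactly one vertical component of $\Delta$, since two fiber components cannot both follow a block. Write $1-b_p$ for its coefficient. The horizontal part of $\Delta$ has multiplicity $b_p\ge\frac16$ at $p$. Intersect a horizontal component $D$ with the fiber of $Y'$ over $t$. Summing over the vertical marked points in that fiber, we get
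$$\sum_p\operatorname{mult}_pD\le\deg(D/\mathbb P^1),\qquad\text{hence}\qquad \sum_pb_p\le2. \tag{3.2}$$
So $v_t\le12$, and some $b_p$ is at most $2/v_t$.

Every fiber with $v_t>0$ also has a component of multiplicity at least 2. This is the second exceptional curve of a vertical block, the $(-1)$-curve of a double fiber, or in Case IIb the exceptional curve of $p_3=L\cap E_2$. With (2.2), Lemma 4 becomes
$$\sum_tc(v_t)+\gamma h\le2, \tag{3.3}$$
where $c$ is given by

| $v_t$ | 0 | 1–4 | 5–6 | 7–8 | 9–12 |
|---|---|---|---|---|---|
| $c(v_t)$ | 0 | 1/2 | 2/3 | 3/4 | 5/6 |

We need two further consequences of (3.2).

- **If some $v_t\ge10$, then $\gamma>\frac16$.** Indeed $k\ge10$. A horizontal component through one of the $p$ has coefficient at most $b_p\le2-\frac96$, and any other has coefficient at most $2-\frac{10}6$.
- **In Case II, $v_t\le11$.** Suppose $v_t>0$, and let $F_0\subset Y'$ be the fiber component meeting $\Sigma$. It has coefficient 0 and meets a vertical component of $\Delta$. From $0<\Delta\cdot F_0=2+F_0^2$ we get $F_0^2=-1$. So $F_0$ meets just one other fiber component, and meets the horizontal part of $\Delta$ in degree at least $\frac16$. This improves (3.2) to $\sum b_p\le\frac{11}6$.

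### 3.3 Counting the superconformal points

**Case I.** If all $v_t\le10$, then $v_t\le12c(v_t)$ and $h\le12\gamma h$, so (3.3) gives $N\le24$.

Otherwise some $v_t\geq11$ and $\gamma>\frac16$. If a second fiber has $v_t\ge9$, then (3.3) excludes a third fiber and forces $h<2$. So $h=0$ and $N\le24$. If not, the other fibers satisfy $v_t\le\frac{32}3c(v_t)$. Together with $h$ they contribute at most $\frac{32}3\cdot\frac76<13$, and again $N\le24$.

**Case II.** Put $\psi_t=v_t-9c(v_t)$. This is at most 0 for $v_t\le6$, and equals $\frac14,\frac54,\frac32,\frac52,\frac72$ for $v_t=7,\dots,11$. By (3.3), at most two fibers have $v_t\ge7$.

*No heavy point.* Here $\frac32h\le9\gamma h$, so (3.1) and (3.3) give
$$N\le v+\tfrac32h+2\le20+\sum\psi_t .$$
This is below 25 unless two fibers have $v_t\ge9$ and one of them has $v_t\ge10$. In that event $\gamma>\frac16$, and as before there is no third fiber and $h=0$. Then $N\le11+11+2=24$.

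*One heavy point.* The heavy component is a section, and the rest of $\Delta$ has degree at most $\frac54$. By (3.2), at most 7 vertical marked points of a fiber miss the section, and at most one lies on it. By (∗), the latter can only be the point $p_3$ of Case IIb. So $v_t\le7$, except that one fiber may have $v_t=8$. Therefore
$$N\le v+h+5\le23+\sum\psi_t\le23+\tfrac54+\tfrac14<25 .$$

*Two heavy points.* Write their coefficients as $1-b_1,1-b_2$ with $b_i\in\{\frac16,\frac14\}$. Let $D$ be the reduced heavy curve on $\mathbb F_2$, of degree 2. Let $\Lambda$ be the rest of $\Delta$, of degree $b_1+b_2\le\frac12$. Both miss $\Sigma$, so $D\cdot\Lambda=4(b_1+b_2)$.

Each horizontal point has multiplicity 1 on $D$ and at least $\min b_i$ on $\Lambda$. Hence $h\le10$. By (3.2), $v_t\le2+3$, so $v_t\le8c(v_t)$. Now (3.3) gives $v+h\le16+\frac h3<20$, and $N\le19+5$.

This proves Proposition 2 and Theorem A. ∎

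## 4 Examples of Simply Connected Threefolds with Multiple Fibers

### 4.1 The geometric setup

We start from the $E_8\times E_8$ model with 24 point-like instantons [10]. Its K3 fibers are attached to pairs of elliptic curves [11]; related threefolds were studied in [12]. We then pass to a torsor, in the spirit of [9].

The input is an elliptic surface $\mathcal E\to C$ with a section, whose singular fibers have types $I_k$ with $\sum k=24$. We call the corresponding points of $C$ *cusps* and $k$ their *width*. We also need an involution $\sigma$ of $C$ that fixes no cusp and has $C/\sigma=\mathbb P^1$. A cusp $c$ is *free* if $\sigma c$ is not a cusp. We assume that there is a free cusp.

Let $\mathcal H$ be the local system on a punctured $\mathbb P^1$ with fibers
$$\mathcal H_t=H^1(\mathcal E_c,\mathbb Z)\otimes H^1(\mathcal E_{\sigma c},\mathbb Z),\qquad t=\{c,\sigma c\}.$$
It carries a unimodular pairing. Its monodromy at a branch point of $C\to\mathbb P^1$ is $x\otimes y\mapsto y\otimes x$. At a free cusp with vanishing class $\nu_c$, the invariant sublattice is $\mathcal I_c=\nu_c\otimes H^1(\mathcal E_{\sigma c},\mathbb Z)$.

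**Proposition 5.** *Let $\alpha$ be a global section of $\mathcal H/\ell\mathcal H$. Then there is a simply connected genus one fibered Calabi-Yau threefold with the following property. Each free cusp $c$ of width $k\ge2$ for which $(\alpha,\cdot):\mathcal I_c\to\mathbb Z/\ell$ has order $k$ gives a multiple fiber of multiplicity $k$.*

### 4.2 Construction of the threefold

**The Jacobian.** Let $c_4,c_6$ be the Weierstrass invariants of $\mathcal E$. The norms of $c_4$, $c_6$ and $c_4^3-c_6^2$ are forms $P,Q,R$ of degrees $8,12,24$ on $\mathbb P^1$. They have no common zero, since $\mathcal E$ is semistable. Consider
$$J:\quad y^2=4x^3-3P(t)x-Q(t)+s_1+s_2,\qquad 4s_1s_2=R(t), \tag{4.1}$$
with $s_1,s_2$ valued in $\mathcal O(12)$. The second equation compactifies to a conic bundle $B\to\mathbb P^1$ by adding two sections $\Sigma_1,\Sigma_2$. It has an $A_{k-1}$ point at $s_1=s_2=0$ over each zero of $R$ of order $k$.

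The form $ds_1\wedge dt/s_1$ shows that $-K_B=\Sigma_1+\Sigma_2+2F$, with $F$ the fiber class. So (4.1) defines regular sections $f,g$ of $-4K_B$ and $-6K_B$, with $II^*$ fibers along $\Sigma_1,\Sigma_2$. The discriminant has no vertical component. At the singular point belonging to a free cusp it is proportional to $P^3-Q^2\ne0$.

Near $\Sigma_i$ we have $\operatorname{div}g=5\Sigma_i$. At any other common zero of $f$ and $g$, the surface $B$ is smooth and $g$ has multiplicity at most 2. So $(B,\frac16\operatorname{div}g)$ is klt at all common zeros. It follows that $a_D<1$ for every divisor $D$ over $B$.

**The torsor.** For general $t$, (4.1) is an elliptic K3 surface $S_t$ with fibers $2II^*+4I_1$. The zero section and the fiber components span a unimodular lattice. Let $T_t$ be its orthogonal complement. Appendix C shows that $T\cong\mathcal H$ as local systems.

Remove from $B$ the discriminant and the finitely many special fibers of $B\to\mathbb P^1$. Call the result $W$, and let $\mathbb V=J[\ell]$ on $W$. The Leray sequence of $S_t\to\mathbb P^1$ identifies $T_t/\ell T_t$ with the classes in $H^1(W_t,\mathbb V)$ that are trivial around the six punctures. The $II^*$ monodromy $M$ has $\det(1-M)=1$, so it fixes no nonzero element of $\mathbb V$. Hence $H^0(W_t,\mathbb V)=0$, and $\alpha$ comes from a unique class in $H^1(W,\mathbb V)$. This class defines a genus one fibration with Jacobian $J$. It has no multiple fibers along horizontal curves.

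The residue of this class along a vertical curve is a flat section of $\mathbb V$ over an open part of that curve. Every vertical curve meets $\Sigma_1$ or $\Sigma_2$ transversally, so the residue is fixed by $M$ and vanishes. The torsor therefore extends over the smooth locus of $B$ minus the discriminant.

**The multiple fibers.** Consider the $A_{k-1}$ point $o$ of a free cusp, with local cover $U$. Near $o$ the torsor is a homomorphism $\mathbb Z_k\to J_o[\ell]$. The local fundamental group $\mathbb Z_k$ is generated by the circle $|s_1|=|s_2|$ in a nearby conic. So the order of this homomorphism is the order of $\alpha$ on the two tori swept out over the circle by the cycles of the elliptic fiber.

These tori lie in $T_t$ and are monodromy invariant, so they lie in $\mathcal I_c$. The three-torus over the circle cuts $S_t$ into two halves, each simply connected because it contains a $II^*$ fiber. By Mayer-Vietoris the two tori have dual cycles. They therefore form a basis of $\mathcal I_c$.

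Under the hypothesis of Proposition 5, the homomorphism is thus injective. The fibration extends over $o$ as the free quotient $(J\times_BU)/\mathbb Z_k$, which has a multiple fiber of multiplicity $k$. The extension is algebraic, since multiplication by $\ell$ makes it finite over $J$.

**The Calabi-Yau model.** Compactify, resolve, and run the minimal model program over $B$. This gives a $\mathbb Q$-factorial terminal threefold $X_0\to B$. The neighborhoods of the multiple fibers are unchanged, since $K$ is trivial there.

By (2.1) and $a_D<1$, the form $\Omega=\frac{dx}y\wedge\frac{ds_1}{s_1}\wedge dt$ is regular. Also by (2.1), its zero divisor maps to finitely many points of $B$. A nonzero effective divisor of this kind is not nef over $B$ [17, §3]. Hence $K_{X_0}$ is trivial. The K3 fibration $X_0\to\mathbb P^1$ has a reduced component in every fiber, so $X_0$ is simply connected. In particular $h^1(\mathcal O)=h^2(\mathcal O)=0$.

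**Smoothing.** A $\mathbb Q$-factorial terminal Calabi-Yau threefold deforms to a smooth one $X$ [18]. The singularities of $X_0$ are isolated hypersurface singularities, whose links and Milnor fibers are simply connected. So both $X$ and the smooth locus of $X_0$ are simply connected. By [17, Theorem 30], the fibration deforms with $X_0$ unless a quasi-étale cover of $X_0$ has an elliptic curve as a factor. We have just excluded that.

The support $E$ of a multiple fiber has normal bundle $L\oplus L^{-1}$, with $L$ of order $k$. This bundle has no cohomology, so $E$ deforms to a curve $E'\subset X$ contained in a fiber. That fiber is one-dimensional and lies in a tubular neighborhood of $E$. The neighborhood is aspherical, so it contains no rational curve. By the proof of Lemma 1, the fiber has at most one non-rational component, so its support is $E'$. The general fiber still has class $kE'$. This proves Proposition 5. ∎

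### 4.3 Example 1: Twelve double fibers

Let $C=\mathbb P^1$, and let $\mathcal E$ be the K3 surface $y^2=x(x-p)(x-q)$ for general quartics $p,q$. It has twelve $I_2$ fibers and constant 2-torsion, with basis $e_1,e_2$. For general $\sigma$ all cusps are free.

The tensor $\alpha=e_1\otimes e_1+e_2\otimes e_2$ is symmetric, so it is a global section of $\mathcal H/2\mathcal H$. It is invertible as a matrix, so it has order 2 on every $\mathcal I_c$. We obtain twelve double fibers, and Theorem A excludes further multiple fibers.

The same tensor works modulo 3 for a general quadratic base change of the Hesse pencil, which has fibers $8I_3$. It works modulo 4 for the modular surface of level 4, which has fibers $6I_4$. These give $(3^8)$ and $(4^6)$.

### 4.4 Example 2: Cyclic subgroups

Suppose $\mathcal E$ has a cyclic subgroup of order $\ell$, with local generator $e$. Then $\alpha=e_c\otimes e_{\sigma c}$ spans a rank one subsystem of $\mathcal H/\ell\mathcal H$. Its monodromy at the branch points is trivial. So $\alpha$ is a global section as soon as its monodromy at the cusps is trivial.

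Call a cusp *ordinary* if $\langle e,\nu_c\rangle$ has order equal to the width. The local monodromy then fixes $e$, and the order condition of Proposition 5 holds. All cusps of $X_1(\ell)$ with $\ell\ge5$ are ordinary. A cusp of $X_0(\ell)$ with denominator $d$ is ordinary when $\gcd(d,\ell/d)=1$.

| $\ell$ | $C$ | genus | widths | multiple fibers obtained |
|---|---|---|---|---|
| 5 | general double cover of $X_1(5)$ | 0 | $5^4,1^4$ | $5^4$ |
| 6 | general double cover of $X_1(6)$ | 0 | $6^2,3^2,2^2,1^2$ | $6^2,3^2,2^2$ |
| 7 | $X_1(7)$ | 0 | $7^3,1^3$ | $7^3$ |
| 8 | $X_1(8)$ | 0 | $8^2,4,2,1^2$ | $8^2,4,2$ |
| 9 | double cover of $X_0(9)$ branched at its two non-ordinary cusps | 0 | $9^2,2^2,1^2$ | $9^2$ |
| 11 | étale double cover of $X_0(11)$ | 1 | $11^2,1^2$ | $11^2$ |
| 12 | $X_0(12)$ | 0 | $12,4,3^2,1^2$ | $12,4,3$ |
| 14 | $X_0(14)$ | 1 | $14,7,2,1$ | $14,7,2$ |
| 15 | $X_0(15)$ | 1 | $15,5,3,1$ | $15,5,3$ |

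None of these curves has elliptic points, so an elliptic surface with the given $j$-map has only fibers $I_k$ and $I_k^*$. Its Euler number is divisible by 12, so the number of starred fibers is even. A quadratic twist removes them and gives $\mathcal E$.

For $\ell\ne9,12$ all cusps are ordinary, and we take $\sigma$ general. For $\ell=9,12$ exactly two cusps are not ordinary. Their monodromies on $e$ are mutually inverse because $C=\mathbb P^1$. We take $\sigma$ general among the involutions exchanging them. In every row $\alpha$ is then global and the ordinary cusps are free, which gives the last column.

### 4.5 Example 3: A fiber of multiplicity 21

The curve $X_0(7)=\mathbb P^1$ has cusps $z_1,z_7$ of widths 1 and 7. Its only elliptic points are $z_+,z_-$, both of order 3. Let $C$ be the genus two curve
$$w^3=\frac{(z-z_1)(z-z_+)}{(z-z_7)(z-z_-)} .$$
It has no elliptic points, and its cusps have widths 3 and 21. As above, it carries a semistable $\mathcal E$. The function $w$ has degree 2. Its involution $\sigma$ sends the cusps to the points over $z_\pm$, so both are free. Section 4.4 gives a section $\alpha_7$ modulo 7, of order 7 at the wide cusp and order 1 at the other.

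Modulo 3 we use Scott's inequality [19]. If $g_1\cdots g_m=1$ and the $g_i$ generate a group $G$ acting on a vector space $V$, then
$$\sum_i\operatorname{codim}V^{g_i}\ \ge\ \operatorname{codim}V^G+\operatorname{codim}(V^*)^G .$$
Take the self-dual space $V=\mathcal H_t/3\mathcal H_t$, of dimension 4. The cusps act trivially, and each of the six branch points contributes 1. Hence $\operatorname{codim}V^G\le3$, and there is a global section $\alpha_3\ne0$.

If $\alpha_3$ had rank one, $\mathcal E$ would have a subgroup of order 3. The $j$-map, of degree 24, would then factor through $X_0(21)$, whose degree is 32. So $\alpha_3$ is invertible and has order 3 at both cusps. Proposition 5 with $\alpha=(\alpha_3,\alpha_7)$ gives multiple fibers of multiplicities 21 and 3.

The same argument applies to the double cover of $X_1(5)$ branched at its four cusps. This curve has genus one and widths $10,10,2,2$. For general $\sigma$ there are four branch points, so there is a section $\alpha_2\ne0$ modulo 2. It is invertible, since otherwise the $j$-map would factor through a modular curve of degree 36. Together with the section modulo 5 from Section 4.4, it gives $(10,10,2,2)$.

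In both cases the multiplicities add up to 24, so Theorem A excludes further multiple fibers. This completes Theorem B. ∎

## 5 Summary and Outlook

We have answered the question of [1]. The maximal number of multiple fibers on a Calabi-Yau threefold is 12, and their maximal total multiplicity is 24. In particular, the base of a flat genus one fibration on a Calabi-Yau threefold has at most twelve singular points. Proposition 2 also covers uncharged (2,0) sectors of type $A$, since it uses only that $f$ or $g$ is nonzero there.

The largest single multiplicity lies between 21 and 24. We have not decided whether 13, 16–20 and 22–24 occur. We have also not counted non-reduced fibers made of rational curves over smooth points of the base, or singular points with two-dimensional fibers.

On the physical side, a fiber of multiplicity $n$ forces every multi-section degree to be divisible by $n$. Reading this as a $\mathbb Z_n$ charge of the superconformal sector relies on the dictionary of [1]. It would be valuable to test that reading for the $\mathbb Z_{21}$ model in its heterotic dual.

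## A Weights on Pairs of Points

We prove Lemma 3. Suppose $\sum_jw_{ij}=a_i$ and $\sum_{i\in I}a_i=1$. Then the pairs inside $I$ and the pairs inside its complement have equal total weight. So it suffices that every partition into two sets leaves pairs of total weight at least $2\gamma$ unseparated.

The conditions are linear. We may therefore write $(a_i)$ as a rational convex combination of simpler vectors, choose $w$ for each, and finally average over the permutations that preserve $(a_i)$.

For a vector with three nonzero entries, take $w_{12}=1-a_3$ and cyclically. Every partition leaves one of the three pairs unseparated. Up to permutation and zeros, the polytope $\{0\le a_i\le c,\ \sum a_i=2\}$ has the single vertex
$$(\tfrac56,\tfrac56,\tfrac13),\qquad(\tfrac34,\tfrac34,\tfrac12),\qquad(\tfrac23,\tfrac23,\tfrac23)$$
for $c=\frac56,\frac34,\frac23$ respectively. This gives $\gamma=\frac1{12},\frac18,\frac16$.

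If $a_1=\frac56$ is the only heavy coefficient, keep it fixed and use the vertices $(\frac56,\frac23,\frac12)$. They satisfy $w_{1j}\ge\frac23a_j$. We may assume $1\in I$, and obtain $\gamma=\frac23\cdot\frac16=\frac19$.

If $k\ge5$ and all $a_i\le\frac12$, split off a small multiple of the vector with five entries $\frac25$, and give it $w_{ij}=\frac1{10}$. Every partition leaves at least four of its pairs unseparated, of weight $\frac25>\frac13$. The rescaled remainder has entries at most $\frac23$. So $\gamma>\frac16$. ∎

## B The Degree Formula for the Ruling

We prove Lemma 4. Since $Y^\flat$ is rational, a formal root $\theta$ of a rational pluricanonical form has divisor $-\Delta$. In a fiber coordinate $x$ over the algebraic closure of $\mathbb C(t)$, write
$$\theta=\frac{u\,dx\wedge dt}{\prod_i(x-x_i)^{a_i}},\qquad \varphi=\frac{u\,dt}{\prod_{i<j}(x_i-x_j)^{w_{ij}}}.$$
The second denominator is a classical invariant of weighted points on a line. Substitute $x=(Ax'+B)/(Cx'+D)$. Because $\sum_jw_{ij}=a_i$, both $u$ and this denominator are multiplied by $(AD-BC)^{-1}\prod(Cx_i'+D)^{a_i}$. So $\varphi$ does not depend on $x$.

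The $w_{ij}$ are Galois invariant, so a power of $\varphi$ is a rational pluri-differential on $\mathbb P^1$. The pole orders $\kappa_t$ of $\varphi$ therefore add up to 2. Let $h_t$ be the number of horizontal points over $t$. It suffices to show
$$\kappa_t\ge1-b_t/m_t+\gamma h_t .$$

Work at $t=0$. Make a base change $t=\tau^M$ that turns the $x_i$ into sections $X_i$, with $M$ divisible by all multiplicities in the fiber. Let $Z$ be the minimal resolution of the normalized pullback. A component above the chosen one is reduced, so all other components can be contracted, giving a $\mathbb P^1$-bundle. Take $x$ to be a coordinate on this bundle with all $x_i(0)$ finite.

Along the chosen component $\{z=0\}$, the form $\theta$ is a unit times $z^{b_t}\frac{dz}z\wedge dy$. Hence $\operatorname{ord}_t(tu)=b_t/m_t$, and
$$\kappa_t=1-\frac{b_t}{m_t}+\sum_{i<j}w_{ij}\operatorname{ord}_t(x_i-x_j)\ \ge\ 1-\frac{b_t}{m_t}+\frac1M\sum_{i<j}w_{ij}(X_i\cdot X_j)_Z .$$
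The inequality holds because contractions only increase intersection numbers.

Let $p$ be a center of $Y\to Y^\flat$. It lies on one fiber component, so $t=z^{m}$ in local coordinates $(z,y)$. The branches of $\Delta$ at $p$ are given by Puiseux series $y_i(z)$. There are $m$ smooth points of $Z$ above $p$, at which $z$ is a root of unity times $\tau^{M/m}$. Together they contribute $\sum w_{ij}\operatorname{ord}_z(y_i-y_j)$ to the last term.

Let $q$ run over the blown-up points at or infinitely near $p$, and write $\mu_q(D)$ for the multiplicity of a component $D$. For two distinct components, the orders $\operatorname{ord}_z(y_i-y_j)$ add up to $(D\cdot D')_p\ge\sum_q\mu_q(D)\mu_q(D')$. For a single component they add up to half the order of its discriminant, which is at least $\delta_p(D)\ge\sum_q\binom{\mu_q(D)}2$.

For each $q$, let $I_q$ consist of $\mu_q(D)$ of the indices belonging to each $D$. As $q$ is neutral, $\sum_{i\in I_q}a_i=1$. The terms belonging to $q$ add up to $\sum_{i<j\in I_q}w_{ij}\ge\gamma$. Summing over $q$ and $p$ finishes the proof. ∎

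## C Monodromy of the K3 Fibers

After rescaling, $S_t$ is Inose's surface for the pair $\mathcal E_c,\mathcal E_{\sigma c}$. So there is a Hodge isometry $T_t\cong\mathcal H_t$ [11, Theorems 1.1 and 1.2]. Since there is a free cusp, for very general $t$ the two curves are not isogenous and have no complex multiplication. The isometry is then unique up to sign. Hence $T\cong\mathcal H\otimes\epsilon$ for a quadratic character $\epsilon$, and we must show that $\epsilon$ is unramified.

Suppose $R(t_0)\ne0$. Let $\rho(t)$ be the ratio of $\frac{dx}{y}\wedge\frac{ds_1}{s_1}$ to the product of the Weierstrass differentials of the two curves. It has monodromy $\epsilon$. The Weierstrass surface at $t_0$ has only Du Val singularities, so both Hodge norms have finite nonzero limits. Thus $\rho^2$ is a unit at $t_0$, and $\rho$ is single valued there.

Suppose $R(t_0)=0$. The monodromy of $\mathcal H$ is unipotent, since $\sigma$ fixes no cusp. The cubic at $s_1=s_2=0$ is smooth or nodal. So the nearby cubics have a locally constant cycle with nonzero period. Sweeping it over the circle $|s_1|=|s_2|$ gives an invariant class with nonzero period, hence a nonzero invariant vector in $T_t$. This is impossible if $\epsilon=-1$ at $t_0$.

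So $\epsilon$ is unramified on $\mathbb P^1$, and therefore trivial. ∎
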